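\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Chat}{{\widehat{\mathbb C}}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\dist}{{\mathrm{dist}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Multipliers of conservative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex polynomial is called {\sf conservative} if it fixes each of its critical points. Kostrikin conjectured in 1984 that every other fixed point of a conservative polynomial of degree $d$ has multiplier $|\lambda|\geq d/(d-1)$. This is a special case of Smale's mean value conjecture, which is now known to be false in general. We show that $\lambda$ can be estimated from Tischler's tree: if the fixed point is adjacent to $\ell$ simple and $t$ multiple critical points, then
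$$
\frac{1}{\lambda-1}=\ell+O(t\log d)
$$
with an absolute implied constant. For an absolute constant $\kappa>0$, this has the following consequences:
\begin{itemize}
\item Kostrikin's inequality holds whenever $t\leq \kappa d/(\log d)^3$, and is then strict except for the expected extremal polynomial.
\item The conjecture holds for every conservative polynomial with at most $\kappa d/(\log d)^3$ multiple critical points, whatever their multiplicities.
\item No conservative polynomial has more than $(\log d)^3/\kappa$ fixed points that violate the inequality.
\end{itemize}
We do not prove the conjecture in full. It remains open at non-real multipliers with larger $t$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro-section}

Let $f$ be a complex polynomial of degree $d\geq 2$. (Our general reference for its dynamics is Milnor \cite{Milnor}.) This paper asks how weakly a fixed point of $f$ can repel when all critical points of $f$ are fixed. We begin with the source of the question.

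\subsection{Mean values and conservative polynomials}
Suppose that $f(0)=0$ and $f'(0)\neq 0$. Smale \cite{Smale} proved that some critical point $c$ satisfies
\begin{equation}
\label{Smale-inequality}
\left|\frac{f(c)}{c}\right|\leq 4\,|f'(0)|,
\end{equation}
and conjectured that the constant $4$ can be lowered to $(d-1)/d$. One calls $f$ {\sf conservative}, or {\sf critically fixed}, if $f(c)=c$ for every critical point $c$. For such $f$ the left side of \eqref{Smale-inequality} equals $1$, so the conjecture becomes a lower bound for the {\sf multiplier} $f'(p)$ at a fixed point $p$. This case was singled out by Kostrikin \cite{Kostrikin}; see also Tischler \cite{Tischler}.

\begin{conjecture}[Kostrikin]
\label{Kostrikin-conjecture}
Let $f$ be a conservative polynomial of degree $d$, and let $p$ be a fixed point of $f$ that is not critical. Then $\lambda=f'(p)$ satisfies
\begin{equation}
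\label{Kostrikin-inequality}
|\lambda|\geq \frac{d}{d-1}.
\end{equation}
\end{conjecture}

\begin{example}
\label{first-example}
The critical points of
\begin{equation}
\label{star-polynomial}
f(z)=\frac{dz-z^d}{d-1}
\end{equation}
are the roots of $z^{d-1}=1$. All of them are fixed, and equality holds in \eqref{Kostrikin-inequality} at $p=0$. In degree $4$ there are three conservative polynomials up to affine conjugacy. We list them with their nonzero multipliers.
$$
\begin{array}{|c|c|}\hline
(4z-z^4)/3 & 4/3\\ \hline
4z^3-3z^4 & (22-2\sqrt{13})/9,\quad (22+2\sqrt{13})/9\\ \hline
z^4 & 4,\quad 4,\quad 4\\ \hline
\end{array}
$$
\end{example}

\subsection{Earlier work}
Tischler \cite{Tischler} classified conservative polynomials by bicolored plane trees. This proved a second conjecture of Kostrikin, on the number of such polynomials. Pakovich \cite{Pakovich} studied the resulting Galois action on trees, and Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella \cite{CGNPP} studied the analogous rational maps.

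Less is known about multipliers. Fatou's theory gives $|\lambda|>1$. The sharp bound \eqref{Kostrikin-inequality} holds wherever Smale's conjecture has been verified, for instance when $d\leq 4$; see \cite{Tischler}, and the survey in \cite[\S 2]{AC}. However, Conjecture~\ref{Kostrikin-conjecture} cannot be reached through Smale's conjecture in general. Adamczewski and Colbrook \cite{AC} give counterexamples to the latter, and Goel \cite{Goel} shows that the constant $4$ in \eqref{Smale-inequality} is the best one valid in all degrees. The Pommerenke--Levin--Yoccoz inequality \cite{Pommerenke, Levin, Petersen} does use the dynamics, but it confines $\log\lambda$ to a disc with $0$ on its boundary, so it does not keep $|\lambda|$ away from $1$.

Here we write $1/(\lambda-1)$ as a sum of contributions from the edges of Tischler's tree at $p$, and bound each contribution separately. The bound has the following properties:
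\begin{itemize}
\item It holds for every conservative polynomial, with no hypothesis on the position of its zeros or critical points.
\item Simple critical points contribute {\em exactly} $1$, with no error term.
\end{itemize}
The second property lets us reach the sharp constant $d/(d-1)$, even for polynomials that nearly attain it. We obtain Conjecture~\ref{Kostrikin-conjecture} unless $p$ is adjacent to more than $\kappa d/(\log d)^3$ multiple critical points. Our method does not settle that remaining case.

Section~\ref{definitions-section} sets up notation and states the Main Theorem, and Section~\ref{consequences-section} applies it. The proof occupies Sections~\ref{distance-section} and \ref{main-proof-section}.

\section{Definitions and Main Theorem}
\label{definitions-section}

From now on $f$ is conservative of degree $d\geq 2$. Let $C\subset\CC$ be its set of critical points, and let $P\subset\CC$ be the set of its other fixed points. For $c\in C$ let $k_c$ be the multiplicity of $c$ as a zero of $f'$, so that $\sum_{c\in C} k_c=d-1$. Call $c$ {\sf simple} if $k_c=1$ and {\sf multiple} otherwise. We also put $k_\infty:=d-1$.

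\subsection{Basins, rays and the Tischler tree}
The following facts are standard; see \cite[\S\S 9, 14, 18, 19]{Milnor}. The map $f$ is hyperbolic, and its Julia set is connected and locally connected. Every point of $P$ is repelling. Hence all roots of $f(z)-z$ are simple, and
\begin{equation}
\label{vertex-count}
|C|+|P|=d.
\end{equation}
For $a\in C\cup\{\infty\}$ let $U_a\subset\Chat$ be the immediate basin of $a$. There is a conformal isomorphism $\varphi_a$ from the unit disc $\DD$ onto $U_a$, the {\sf B\"ottcher map}, with
$$
\varphi_a(0)=a,\qquad f(\varphi_a(\zeta))=\varphi_a(\zeta^{k_a+1}).
$$
It extends continuously to $\overline{\DD}$. For $a\in C$ the extension is a homeomorphism onto $\overline{U_a}$. For $a=\infty$ it maps the unit circle onto the Julia set.

The {\sf ray} at $a$ of angle $\theta\in\RR/\ZZ$ is the arc $\varphi_a([0,1]e^{2\pi i\theta})$. It {\sf lands} at $\varphi_a(e^{2\pi i\theta})$. Rays at $\infty$ are called {\sf external}. Exactly $k_a$ rays at $a$ are {\sf fixed} by $f$, namely those with $k_a\theta=0$, and each of them lands in $P$.

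\begin{theorem}[Tischler \cite{Tischler}; see also {\cite[\S 2]{Pakovich}}]
\label{Tischler-theorem}
The fixed rays at the points of $C$ are the $d-1$ edges of a plane tree $T$ with vertex set $C\sqcup P$. Color $C$ white and $P$ black. Then $f\mapsto T$ is a bijection from affine conjugacy classes of conservative polynomials of degree $d$ to isomorphism classes of bicolored plane trees with $d-1$ edges.
\end{theorem}

We call $T$ the {\sf Tischler tree}. A vertex $c\in C$ has valence $k_c$, so the simple critical points are the white leaves. The polynomial \eqref{star-polynomial} corresponds to the star with a black center.

\subsection{The residue flow}
Consider the rational $1$-form
$$
\omega:=\frac{dz}{z-f(z)}.
$$
It is holomorphic at $\infty$ because $d\geq 2$. Its poles are the vertices of $T$. The residue is $1$ at each $c\in C$ and $-1/(f'(p)-1)$ at each $p\in P$. The residues sum to zero, which is the holomorphic fixed point formula \cite[\S 12]{Milnor}:
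\begin{equation}
\label{index-formula}
\sum_{p\in P}\frac{1}{f'(p)-1}=|C|.
\end{equation}

\begin{defn}
Let $e$ be an edge of $T$. Deleting the interior of $e$ splits $T$ into two subtrees. The {\sf residue flow} $\tau(e)$ is the sum of the residues of $\omega$ over the subtree that contains the white endpoint of $e$.
\end{defn}

Since the residues sum to zero, for all $c\in C$ and $p\in P$ one has
\begin{equation}
\label{Kirchhoff}
\sum_{e\ni c}\tau(e)=1
\qquad\text{and}\qquad
\sum_{e\ni p}\tau(e)=\frac{1}{f'(p)-1}.
\end{equation}
In particular, $\tau(e)=1$ whenever $e$ ends at a simple critical point.

\begin{example}
For $f(z)=4z^3-3z^4$ the tree is the real path with vertices
$$
\tfrac{1-\sqrt{13}}{6},\qquad 0,\qquad \tfrac{1+\sqrt{13}}{6},\qquad 1.
$$
From left to right its edges carry the flows $1-2/\sqrt{13}$, $\ 2/\sqrt{13}$ and $1$.
\end{example}

\subsection{Sectors and faces}
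\label{faces-section}
Assume in this subsection that $d\geq 3$. The fixed rays at $a\in C\cup\{\infty\}$ cut $U_a$ into $k_a$ open {\sf sectors}. For $j=0,\ldots,k_a-1$, the $j^{th}$ sector is parametrized conformally by the half-strip $\Sigma:=\{x+iy: 0<x<1,\ y>0\}$ through
\begin{equation}
\label{sector-chart}
\sigma(w):=\varphi_a\left(e^{2\pi i(j+w)/k_a}\right).
\end{equation}
The {\sf center} of the sector is $\sigma(w_0)$, where $w_0:=(1+i)/2$.

Let $\GG\subset\Chat$ be the union of $T$ with the $d-1$ fixed external rays. The components of $\Chat\setminus\GG$ are called {\sf faces}. Cutting the plane along fixed rays is a device of Goldberg and Milnor \cite{GM}.

\begin{lemma}
\label{faces-lemma}
One has $f(\GG)\subseteq\GG$, and the faces have the following properties.
\begin{enumerate}
\item[(i)] Each face is a simply connected domain in $\CC$ containing no critical value.
\item[(ii)] Each sector lies in a face, and distinct sectors at the same point $a$ lie in distinct faces.
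\item[(iii)] Each face contains exactly one sector at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\GG$ is a connected union of fixed rays, and it contains $C\cup\{\infty\}$. This gives the invariance and (i).

Next we note that a fixed external ray lands at each $p\in P$. By the landing theorem for repelling points \cite[\S 18]{Milnor}, the external rays landing at $p$ form a finite nonempty set, permuted by $f$. Near $p$, the map $f$ preserves the cyclic order of these rays together with the edges of $T$ at $p$. It fixes the edges, so it fixes the rays.

For (ii), a sector $S$ at $a$ is connected and misses $\GG$, so it lies in a face. Suppose that $k_a\geq 2$. Then the two rays bounding $S$ extend to a Jordan curve in $\GG$. If $a=\infty$, join their landing points within $T$. If $a\in C$, their landing points are distinct because $T$ is a tree, and one attaches a fixed external ray to each. The curve cuts $U_a$ into two connected pieces, namely $S$ and a piece containing all other sectors at $a$. Both complementary components of the curve have $a$ on their boundary, so the two pieces lie in different components. This proves (ii).

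Finally, $\GG$ has $d+1$ vertices and $2(d-1)$ edges, hence $d-1$ faces by Euler's formula. There are $d-1$ sectors at $\infty$, so (iii) follows from (ii).
\end{proof}

\subsection{The Main Theorem}
We can now state our estimate.

\vskip.1in
\noindent
{\bf Main Theorem.}
{\it There is an absolute constant $K$ such that, for every conservative polynomial of degree $d\geq 2$ and every edge $e$ of its Tischler tree,
\begin{equation}
\label{edge-bound}
|\tau(e)|\leq K\log d.
\end{equation}
Consequently, if $p\in P$ is adjacent to $\ell$ simple and $t$ multiple critical points, then its multiplier $\lambda$ satisfies
\begin{equation}
\label{vertex-bound}
\left|\frac{1}{\lambda-1}-\ell\right|\leq K\,t\log d.
\end{equation}
}
\vskip.1in

The bound \eqref{vertex-bound} follows at once from \eqref{edge-bound} and \eqref{Kirchhoff}. Note that $\tau(e)$ can be a sum of nearly $d$ residues, some of them of size comparable to $d$. Thus \eqref{edge-bound} says that these residues almost cancel.

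\begin{example}
\label{sharpness-example}
The error term in \eqref{vertex-bound} is optimal up to the factor $\log d$. Take
$$
f(z)=\lambda\int_0^z(1-w^t)^2\,dw,\qquad \lambda=\frac{(t+1)(2t+1)}{2t^2}.
$$
This polynomial is conservative, with $t$ double critical points. By rotational symmetry all of them are adjacent to $p=0$. Here $\ell=0$, while $1/(\lambda-1)=2t^2/(3t+1)\geq t/2$.
\end{example}

To prove \eqref{edge-bound} we integrate $\omega$ along a loop that crosses $T$ only at $e$. (For another use of contour estimates on sums of fixed point residues, see Buff \cite{Buff}.) The loop has to cross the Julia set, and the following result shows that there is a short way across. Write $\dist_H$ for hyperbolic distance, with curvature $-1$, in a simply connected domain $H\subsetneq\CC$.

\begin{proposition}
\label{distance-proposition}
There is an absolute constant $K_0$ with the following property. Let $z'$ be the center of a sector at a multiple critical point, let $H$ be the face containing it, and let $z''$ be the center of the sector at $\infty$ contained in $H$. Then
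$$
\dist_H(z',z'')\leq K_0\log d.
$$
\end{proposition}

Table~\ref{status-table} records what the Main Theorem gives for Conjecture~\ref{Kostrikin-conjecture}, and what it leaves open.

\begin{table}[ht]
\caption{Status of Kostrikin's inequality}
\centering
\begin{tabular}{|c|c|}
\hline
Fixed point $p$ & Inequality \eqref{Kostrikin-inequality}\\ \hline\hline
$t=0$ & Equality; $f$ is conjugate to \eqref{star-polynomial}\\ \hline
$t\geq 1$ and $\lambda$ real & Strict; Lemma~\ref{real-part-lemma} (classical tools)\\ \hline
$1\leq t\leq\kappa d/(\log d)^3$ & Strict; Theorem~\ref{Kostrikin-theorem}\\ \hline
$\lambda$ not real and \eqref{t-hypothesis} fails & Open in general\\ \hline
\end{tabular}
\label{status-table}
\end{table}

\section{Consequences of the Main Theorem}
\label{consequences-section}

In this section $p\in P$ has multiplier $\lambda$, and is adjacent to $\ell$ simple and $t$ multiple critical points. Put $\kappa:=1/(24K^2)$.

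\subsection{First consequence: Kostrikin's inequality}
If $t=0$ then every neighbor of $p$ is a leaf, so $T$ is a star. In that case $f$ is conjugate to \eqref{star-polynomial}, and $\lambda=d/(d-1)$.

\begin{theorem}
\label{Kostrikin-theorem}
Suppose that $t\geq 1$ and
\begin{equation}
\label{t-hypothesis}
t\log\left(1+\frac{d}{t}\right)\leq\frac{2\kappa\, d}{(\log d)^2}.
\end{equation}
Then $|\lambda|>d/(d-1)$. In particular, this holds whenever $1\leq t\leq\kappa d/(\log d)^3$.
\end{theorem}

Write
$$
N:=d-1,\qquad \frac{1}{\lambda-1}=x+iy,\qquad A:=N-x,\qquad B:=x+\frac{N}{2N+1}.
$$
Since $\lambda=1+1/(x+iy)$, expanding both sides shows that
$$
(x^2+y^2)\left(N^2|\lambda|^2-(N+1)^2\right)=(2N+1)(AB-y^2).
$$
Therefore
\begin{equation}
\label{disc-criterion}
|\lambda|>\frac{d}{d-1}\quad\Longleftrightarrow\quad y^2<AB.
\end{equation}
The Main Theorem bounds the imaginary part $y$. The real part $x$ is controlled by the fixed point formula together with the following form of the Pommerenke--Levin--Yoccoz inequality, whose proof is recalled in the Appendix.

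\begin{lemma}[\cite{Pommerenke, Levin, Petersen}]
\label{PLY-lemma}
Summing over the critical points $c$ adjacent to $p$, one has
$$
x+\frac12\ \geq\ \sum_c\frac{1}{2\log(k_c+1)}.
$$
\end{lemma}

\begin{lemma}
\label{real-part-lemma}
If $t\geq 1$, then
$$
AB>\frac{d\,t}{12\log(1+d/t)}.
$$
In particular, $|\lambda|>d/(d-1)$ whenever $t\geq 1$ and $\lambda$ is real.
\end{lemma}

\begin{proof}
The multiplicities of the $t$ multiple neighbors of $p$ sum to at most $N$. In particular $N\geq 2t\geq 2$. Put
$$
\eta:=\frac{t}{2\log(1+N/t)}.
$$
Since $1<\log(1+N/t)\leq N$, one has $1/(2N)\leq\eta<t/2$.

The function $k\mapsto 1/\log(k+1)$ is convex and decreasing for $k>0$. Hence Lemma~\ref{PLY-lemma} and Jensen's inequality give $x+\frac12\geq\eta$, and so
$$
B=x+\frac12-\frac{1}{4N+2}\geq\frac{\eta}{2}.
$$

Each $p'\in P$ is repelling, which is equivalent to $\Re\frac{1}{f'(p')-1}>-\frac12$. By \eqref{index-formula} and \eqref{vertex-count},
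$$
x\leq |C|+\frac{|P|-1}{2}=N-\frac{|P|-1}{2}.
$$
Each multiple neighbor of $p$ has a black neighbor other than $p$, and these are distinct because $T$ is a tree. So $|P|-1\geq t$, and $A\geq t/2\geq\eta/2$.

Finally $A+B>N$, so the larger of $A$ and $B$ exceeds $N/2$. Thus $AB>N\eta/4$, and the stated bound follows from $2d/3\leq N<d$. The last assertion is the case $y=0$ of \eqref{disc-criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kostrikin-theorem}]
Since $\ell$ is real, \eqref{vertex-bound} gives $|y|\leq Kt\log d$. By \eqref{t-hypothesis}, the choice of $\kappa$, and Lemma~\ref{real-part-lemma},
$$
y^2\leq K^2t^2(\log d)^2\leq\frac{d\,t}{12\log(1+d/t)}<AB.
$$
Now apply \eqref{disc-criterion}. The last assertion follows from $\log(1+d/t)\leq 2\log d$.
\end{proof}

The next statement makes no reference to the tree.

\begin{corollary}
Conjecture~\ref{Kostrikin-conjecture} holds for every conservative polynomial of degree $d$ with at most $\kappa d/(\log d)^3$ distinct multiple critical points. Among these polynomials, equality occurs only for the conjugates of \eqref{star-polynomial}.
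\end{corollary}

\subsection{Second consequence: there are few possible exceptions}
A conservative polynomial can have as many as $d-1$ repelling fixed points. Very few of them can lie outside the range of Theorem~\ref{Kostrikin-theorem}.

\begin{corollary}
For every conservative polynomial of degree $d$, the inequality \eqref{Kostrikin-inequality} holds at all but at most $(\log d)^3/\kappa$ points of $P$.
\end{corollary}

\begin{proof}
An exception lies on more than $\kappa d/(\log d)^3$ edges of $T$. There are $d-1$ edges, and each has exactly one black endpoint.
\end{proof}

\subsection{Third consequence: asymptotics of the multiplier}
When most neighbors of $p$ are simple, the Main Theorem determines $\lambda-1$ to leading order.

\begin{corollary}
\label{asymptotic-corollary}
If $\ell\geq\max(1,\,2Kt\log d)$, then
$$
\left|\lambda-1-\frac1\ell\right|\leq\frac{2K\,t\log d}{\ell^2}.
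$$
\end{corollary}

\begin{proof}
Put $r:=1/(\lambda-1)$. By \eqref{vertex-bound} one has $|r|\geq\ell/2$, and the left side equals $|r-\ell|/(\ell\,|r|)$.
\end{proof}

\begin{example}
Fix a bicolored plane tree and a black vertex $p$ that has a neighbor of valence at least $2$. Attach $n$ new white leaves at $p$, in any positions. By Theorem~\ref{Tischler-theorem} this defines a conservative polynomial of degree $d=n+O(1)$. For large $n$, Theorem~\ref{Kostrikin-theorem} and Corollary~\ref{asymptotic-corollary} give
$$
\frac{d}{d-1}<|\lambda|\leq\frac{d}{d-1}+O\left(\frac{\log d}{d^2}\right).
$$
So every tree occurs inside the trees of nearly extremal polynomials. For these, no estimate that loses a constant factor in $|\lambda|-1$ could prove \eqref{Kostrikin-inequality}.
\end{example}

\section{Proof of Proposition~\ref{distance-proposition}}
\label{distance-section}

We repeat the assertion to be proved.

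\vskip.1in
\noindent
{\bf Proposition~\ref{distance-proposition}.}
{\it There is an absolute constant $K_0$ with the following property. Let $z'$ be the center of a sector at a multiple critical point, let $H$ be the face containing it, and let $z''$ be the center of the sector at $\infty$ contained in $H$. Then $\dist_H(z',z'')\leq K_0\log d$.}
\vskip.1in

Call the critical point $c$ and put $k:=k_c$, so that $2\leq k\leq d-1$. Let $\sigma_c,\sigma_\infty:\Sigma\to H$ be the parametrizations \eqref{sector-chart} of the two sectors. They extend continuously to the base $[0,1]$ of $\Sigma$. We will show that the two sectors touch along a set that is large when seen from either side, and then compare Dirichlet integrals.

\subsection{Where the two sectors touch}
Let $0<s<1$. The point $\sigma_c(s)\in\partial U_c$ lies in the Julia set. It is not fixed, because $\varphi_c$ is injective on $\overline{\DD}$. Since $\GG$ meets the Julia set only in $P$, this point is not on $\GG$. It lies in $\overline{H}$, and hence
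\begin{equation}
\label{base-in-face}
\sigma_c(s)\in H.
\end{equation}
Some external ray lands at $\sigma_c(s)$. This ray is not fixed, so it meets $\GG$ only at $\infty$, and the rest of it lies in $H$. By Lemma~\ref{faces-lemma}(iii), one therefore has
\begin{equation}
\label{contact}
\sigma_c(s)=\sigma_\infty(X)
\end{equation}
for some $X\in(0,1)$. Let $X(s)$ be the least solution. The relation \eqref{contact} is closed in $(0,1)\times[0,1]$, so the function $X(s)$ is lower semicontinuous, and hence Borel. Let $\mu$ be the image under this function of Lebesgue measure on $(0,1)$.

\begin{lemma}
\label{countable-lemma}
Only countably many points of $\partial U_c$ are landing points of more than one external ray.
\end{lemma}

\begin{proof}
Given such a point $z$, choose two external rays landing there. Together they form a Jordan curve. The connected set $\overline{U_c}\setminus\{z\}$ misses this curve, so it lies on one side. The external rays on the other side have angles filling an open arc $I_z\subset\RR/\ZZ$, whose endpoints are the two chosen angles. No ray with angle in $\overline{I_z}$ lands in $\overline{U_c}\setminus\{z\}$.

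Thus for distinct points $z,\tilde z$ of this kind, neither of the closed arcs $\overline{I_z},\overline{I_{\tilde z}}$ contains an endpoint of the other. So the arcs $I_z$ are pairwise disjoint, and there are only countably many.
\end{proof}

A {\sf dyadic interval} is an interval $[j2^{-m},(j+1)2^{-m})\subseteq[0,1)$ with $j,m\geq 0$ integers. For a Borel probability measure $\nu$ on $(0,1)$, define its {\sf energy}
$$
\mathcal{E}(\nu):=\sum_{I\text{ dyadic}}\nu(I)^2.
$$
Lebesgue measure has energy $2$.

\begin{lemma}
\label{energy-lemma}
One has $\mathcal{E}(\mu)\leq 4\lceil\log_2 d\rceil$.
\end{lemma}

\begin{proof}
We claim that for every integer $n\geq 0$ and every interval $I\subseteq[0,1)$,
\begin{equation}
\label{Frostman}
|I|\leq d^{-n}\quad\Longrightarrow\quad\mu(I)\leq 2^{1-n}.
\end{equation}
This is trivial for $n=0$, so let $n\geq 1$. Let $Y\subset\partial U_c$ be the set of points $z=\sigma_c(s)$ such that $X(s)\in I$ and only one external ray lands at $f^n(z)$. By Lemma~\ref{countable-lemma}, the second condition discards only countably many points.

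The map $f^n$ is injective on $Y$. Indeed, let $z_1,z_2\in Y$ have the same image, and let $\theta_1,\theta_2$ be the external angles given by their values of $X$. These angles lie in an arc of length $|I|/(d-1)<d^{-n}$. The rays of angles $d^n\theta_1$ and $d^n\theta_2$ both land at $f^n(z_1)$, so $d^n\theta_1=d^n\theta_2$ in $\RR/\ZZ$. This forces $\theta_1=\theta_2$, and so $z_1=z_2$.

Now identify $\partial U_c$ with $\RR/\ZZ$ by means of $\varphi_c$. Then $f^n$ becomes multiplication by $(k+1)^n$, and a Borel set on which this map is injective has length at most $(k+1)^{-n}$. Lengths in the parameter $s$ are $k$ times lengths in $\RR/\ZZ$. Hence $\mu(I)\leq k(k+1)^{-n}\leq 2^{1-n}$, which proves \eqref{Frostman}.

Put $M:=\lceil\log_2 d\rceil$. The dyadic intervals of length $2^{-m}$ have total mass $1$, and \eqref{Frostman} applies to each of them with $n=\lfloor m/M\rfloor$. Therefore
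$$
\mathcal{E}(\mu)\leq\sum_{m\geq 0}2^{1-\lfloor m/M\rfloor}=4M.\qedhere
$$
\end{proof}

\subsection{A trace inequality}
The next lemma is a dyadic form of a classical principle, going back to Beurling \cite{Beurling}: the boundary values of a function with finite Dirichlet integral can be integrated against any measure of finite energy. For a dyadic interval $I$, let $Q_I\subset\Sigma$ be the open rectangle above $I$ between the heights $|I|/2$ and $|I|$. Write $v_I$ for the mean of a function $v$ over $Q_I$, and put $I_0:=[0,1)$.

\begin{lemma}
\label{trace-lemma}
Let $v:\Sigma\to\RR$ be bounded and locally Lipschitz. Let $\nu$ be a Borel probability measure on $(0,1)$ of finite energy. Suppose that for $\nu$-almost every $s$, the function $v(w)$ has a limit $v(s)$ as $w\to s$ in $\Sigma$. Then
$$
\left|\int v(s)\,d\nu(s)-v_{I_0}\right|\leq K_1\left(\mathcal{E}(\nu)\int_\Sigma|\nabla v|^2\right)^{1/2},
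$$
where $K_1$ is an absolute constant.
\end{lemma}

\begin{proof}
For $I\neq I_0$, let $\hat I$ be the dyadic interval of twice the length that contains $I$. Let $R_I$ be the interior of $\overline{Q_I}\cup\overline{Q_{\hat I}}$. Up to similarities and reflections, all the $R_I$ are the same L-shaped domain. The Dirichlet integral is invariant under these maps, so the Poincar\'e inequality gives
$$
|v_I-v_{\hat I}|\leq K'\left(\int_{R_I}|\nabla v|^2\right)^{1/2}
$$
with $K'$ absolute.

For $\nu$-almost every $s$, the means $v_I$ tend to $v(s)$ as $I\ni s$ shrinks. Hence
$$
|v(s)-v_{I_0}|\leq\sum_{I\ni s,\ I\neq I_0}|v_I-v_{\hat I}|.
$$
Integrating against $\nu$ bounds the left side of the lemma by $\sum_{I\neq I_0}\nu(I)\,|v_I-v_{\hat I}|$. Almost every point of $\Sigma$ lies in at most three of the $R_I$. So the Cauchy--Schwarz inequality gives the result, with $K_1=\sqrt3\,K'$.
\end{proof}

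\subsection{The length--area argument}
Put $L:=\dist_H(z',z'')$. The strip $\{|\Im w|<\pi/2\}$ has hyperbolic metric $|dw|/\cos(\Im w)$, so there is a conformal map $\Psi$ from $H$ onto this strip with $\Psi(z')=0$ and $\Psi(z'')=L$. Define
$$
u:=\min\bigl(\max(\Re\Psi,0),\,L\bigr).
$$
This function is bounded and locally Lipschitz on $H$, and it satisfies
\begin{equation}
\label{u-properties}
u(z')=0,\quad u(z'')=L,\quad \int_H|\nabla u|^2=\pi L,\quad |u(z_1)-u(z_2)|\leq\dist_H(z_1,z_2).
\end{equation}

Let $v:=u\circ\sigma_c$ and $\tilde v:=u\circ\sigma_\infty$. By conformal invariance, each has Dirichlet integral at most $\pi L$. By the Schwarz--Pick lemma and \eqref{u-properties},
\begin{equation}
\label{top-means}
|v_{I_0}|\leq K_2\qquad\text{and}\qquad|\tilde v_{I_0}-L|\leq K_2,
\end{equation}
where $K_2$ is the mean of $\dist_\Sigma(w,w_0)$ over $Q_{I_0}$. This is a finite absolute constant, since the distance grows only logarithmically at the two vertical sides.

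By \eqref{base-in-face} and \eqref{contact}, for every $s\in(0,1)$ the function $v$ has a limit at $s$ and the function $\tilde v$ has a limit at $X(s)$. Both limits equal $u(\sigma_c(s))$. Hence
$$
\int_0^1v(s)\,ds=\int\tilde v\,d\mu.
$$
Apply Lemma~\ref{trace-lemma} to $v$ with Lebesgue measure, and to $\tilde v$ with $\mu$. Together with \eqref{top-means} and Lemma~\ref{energy-lemma}, this gives
$$
L\leq 2K_2+K_1\sqrt{\pi L}\left(\sqrt2+2\sqrt{\lceil\log_2d\rceil}\right).
$$
An inequality $L\leq\alpha+\beta\sqrt L$ implies $L\leq 2\alpha+\beta^2$. So $L\leq K_0\log d$ for an absolute constant $K_0$, and Proposition~\ref{distance-proposition} follows. \qed

\section{Proof of the Main Theorem}
\label{main-proof-section}

We must prove \eqref{edge-bound}. An edge at a simple critical point has $\tau(e)=1$, so let $e$ be an edge at a multiple critical point $c$. Put $k:=k_c$, so that again $2\leq k\leq d-1$.

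The domain $\Chat\setminus T$ is simply connected, and $\omega$ is holomorphic on it. Let $\Lambda$ be the primitive of $\omega$ on this domain with $\Lambda(\infty)=0$. We will bound $\Lambda$ at one point on each side of $e$, and then integrate $\omega$ across $e$ between the two points.

\subsection{Bounds for $\omega$}
For a simply connected domain $W\subsetneq\CC$, write $\rho_W(z)|dz|$ for its hyperbolic metric. By Koebe's one-quarter theorem, $W$ contains the open disc of radius $1/(2\rho_W(z))$ about each of its points $z$. Hence
\begin{equation}
\label{Koebe}
z\in W\ \text{ and }\ f(z)\notin W\quad\Longrightarrow\quad\frac{1}{|z-f(z)|}\leq 2\rho_W(z).
\end{equation}

\begin{lemma}
\label{basin-lemma}
For $a\in C\cup\{\infty\}$ and $\frac12\leq|\zeta|<1$, one has
$$
|\varphi_a^*\omega|\leq\frac{8\,|d\zeta|}{1-|\zeta|}
\qquad\text{and}\qquad
|\Lambda(\varphi_\infty(\zeta))|\leq 8+8\log\frac{1}{1-|\zeta|}.
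$$
\end{lemma}

\begin{proof}
Let $\Delta\subset\DD\setminus\{0\}$ be the open disc of radius $(1-|\zeta|)/2$ about $\zeta$. It does not contain $\zeta^{k_a+1}$, because
$$
|\zeta|-|\zeta|^{k_a+1}\geq|\zeta|(1-|\zeta|)\geq\frac{1-|\zeta|}{2}.
$$
So \eqref{Koebe} applies with $W=\varphi_a(\Delta)$ and $z=\varphi_a(\zeta)$. Since $\rho_\Delta(\zeta)=4/(1-|\zeta|)$, this is the first bound.

The form $\varphi_\infty^*\omega$ is holomorphic on all of $\DD$. By the first bound and the maximum principle, it is at most $16\,|d\zeta|$ on the disc of radius $\frac12$. Integrating along a radius gives the second bound.
\end{proof}

For $2\leq m\leq d-1$ put $r_m:=\exp\bigl(-\pi/(m(m+1))\bigr)$. By \eqref{sector-chart}, a point of $U_a$ that $f$ maps to the center of a sector at $a$ has the form $\varphi_a(\zeta)$ with $|\zeta|=r_{k_a}$. From $e^{-\pi/6}>\frac12$ and $1-e^{-s}\geq s/(1+s)$ one gets
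\begin{equation}
\label{radius-bound}
\frac12\leq r_m\leq 1-\frac{1}{d^2}.
\end{equation}

\subsection{Crossing the Julia set}
The next lemma uses in an essential way that $c$ has more than one sector.

\begin{lemma}
\label{crossing-lemma}
Every sector $S$ at $c$ contains a point $z=\varphi_c(\zeta)$ with $|\zeta|=r_k$ and
$$
|\Lambda(z)|\leq 8+(16+2K_0)\log d.
$$
\end{lemma}

\begin{proof}
Choose another sector $S'$ at $c$. Let $H$ and $H'$ be the faces containing $S$ and $S'$. They are distinct by Lemma~\ref{faces-lemma}(ii). Let $z'$ be the center of $S'$, and let $z''$ be the center of the sector at $\infty$ in $H'$.

The sector $S$ has opening $2\pi/k$, and $f$ multiplies angles at $c$ by $k+1$. So $f(S)=U_c\setminus\{c\}$, and there is a point $z=\varphi_c(\zeta)$ in $S$ with $f(z)=z'$. It has $|\zeta|=r_k$. By Lemma~\ref{faces-lemma}(i), there is a univalent branch $g$ of $f^{-1}$ on $H'$ with $g(z')=z$. Put $W:=g(H')$.

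Since $f(\GG)\subseteq\GG$, the connected set $W$ misses $\GG$. It contains $z$, so $W\subseteq H$. Thus $f(W)=H'$ is disjoint from $W$, and \eqref{Koebe} applies at {\em every} point of $W$. Integrate $\omega$ along the hyperbolic geodesic of $W$ from $z$ to $g(z'')$. This geodesic misses $T$, so Proposition~\ref{distance-proposition} gives
$$
|\Lambda(z)-\Lambda(g(z''))|\leq 2\,\dist_W(z,g(z''))=2\,\dist_{H'}(z',z'')\leq 2K_0\log d.
$$

Finally, $g(z'')$ lies in $U_\infty$ and is mapped by $f$ to the center of a sector. Hence Lemma~\ref{basin-lemma} and \eqref{radius-bound} give $|\Lambda(g(z''))|\leq 8+16\log d$.
\end{proof}

\subsection{Crossing the edge}
Precomposing $\varphi_c$ with a rotation by a $k^{th}$ root of unity, we may assume that $e=\varphi_c([0,1])$. Apply Lemma~\ref{crossing-lemma} to the two sectors adjacent to $e$. This gives points $z_\pm=\varphi_c(\zeta_\pm)$ with $|\zeta_\pm|=r_k$ and
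$$
-\frac{2\pi}{k}<\arg\zeta_-<0<\arg\zeta_+<\frac{2\pi}{k}.
$$
Join $\zeta_-$ to $\zeta_+$ as follows: go radially inward to the circle $|\zeta|=\frac12$, then counterclockwise along this circle through the point $\frac12$, and then radially outward. Let $\gamma$ be the image of this path under $\varphi_c$. The circular arc has length less than $\pi$, so Lemma~\ref{basin-lemma} and \eqref{radius-bound} give
$$
\left|\int_\gamma\omega\right|\leq 16\pi+32\log d.
$$

Complete $\gamma$ to a loop by a path from $z_+$ to $z_-$ in $\CC\setminus T$. This loop meets $T$ exactly once, crossing $e$ transversally. Its winding number is therefore constant on each of the two subtrees determined by $e$, and the two constants differ by $1$. Since the residues of $\omega$ sum to zero, the residue theorem gives
$$
\pm 2\pi i\,\tau(e)=\int_\gamma\omega+\Lambda(z_-)-\Lambda(z_+).
$$
Hence
$$
2\pi\,|\tau(e)|\leq 16\pi+16+(64+4K_0)\log d.
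$$
This proves \eqref{edge-bound}, and with it the Main Theorem. \qed

\section{Open Problems}

\subsection{Removing the logarithm}
We know of no conservative polynomials for which the residue flow is large.

\begin{problem}
Is $|\tau(e)|$ bounded by an absolute constant?
\end{problem}

By Lemma~\ref{real-part-lemma}, a positive answer would give \eqref{Kostrikin-inequality} whenever $t\leq\kappa'd$, for some absolute $\kappa'>0$. Each polynomial would then have only a bounded number of possible exceptions.

\subsection{The remaining case}
A counterexample to Conjecture~\ref{Kostrikin-conjecture} must have $t>\kappa d/(\log d)^3$. At least half of the $t$ corresponding branches of $T$ at $p$ then have fewer than $2(\log d)^3/\kappa$ edges. So the difficulty lies with trees that have many small branches at one vertex. The first such case is the following.

\begin{problem}
Prove Conjecture~\ref{Kostrikin-conjecture} for conservative polynomials whose critical points all have multiplicity at most $2$.
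\end{problem}

\section{Appendix: The Pommerenke--Levin--Yoccoz inequality}

For completeness we give the standard argument for Lemma~\ref{PLY-lemma}; compare \cite{Pommerenke, Levin, Petersen}.

\begin{proof}[Proof of Lemma~\ref{PLY-lemma}]
Let $V$ be a small round disc about $p$ in a linearizing coordinate, and let $g:V\to V$ be the branch of $f^{-1}$ that fixes $p$. The quotient of $V\setminus\{p\}$ by $g$ is the torus
$$
E=\CC/(2\pi i\,\ZZ+\ZZ\log\lambda),
$$
which has Euclidean area $2\pi\log|\lambda|$.

Let $c$ be adjacent to $p$, and write $p=\varphi_c(\zeta_c)$. For $\Re s>0$ put $\psi_c(s):=\varphi_c(\zeta_ce^{-s})$. For small $|s|$ this map is injective, takes values in $V$, and satisfies
$$
g(\psi_c(s))=\psi_c\bigl(s/(k_c+1)\bigr).
$$
It therefore embeds in $E$ the quotient of the right half-plane by $s\mapsto(k_c+1)s$, which is an annulus of modulus $\pi/\log(k_c+1)$. These annuli are pairwise disjoint, because the basins $U_c$ are.

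The core curve of each annulus lifts to a path from a point $g(z)$ to $z$. So it represents a lattice vector $\beta$ with $e^\beta=\lambda$. Disjoint essential simple closed curves on a torus are parallel, so $\beta$ is the same for all $c$. Every closed curve in this class has length at least $|\beta|$, and hence each annulus has modulus at most its area divided by $|\beta|^2$. Summing over $c$ gives
$$
\sum_c\frac{\pi}{\log(k_c+1)}\leq\frac{2\pi\Re\beta}{|\beta|^2}=2\pi\Re\frac1\beta.
$$
On the other hand,
$$
\frac{1}{\lambda-1}+\frac12=\frac12\coth\frac\beta2=\lim_{M\to\infty}\sum_{|n|\leq M}\frac{1}{\beta+2\pi in}.
$$
Every term on the right has positive real part. Thus $x+\frac12\geq\Re(1/\beta)$, and the lemma follows.
\end{proof}

\end{document}
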